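# How far does the Lagrangian time-Taylor series of an ideal fluid converge?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particle trajectories in an ideal fluid are known to be analytic in time, even when the flow has limited spatial smoothness, but the known proofs bound the radius of convergence only from below. Here we identify a mechanism that limits it. We treat a class of initial data that contains almost every Gaussian field with a steep power-law spectrum, and a dense $G_\delta$ set of smooth fields. For such data, the Lagrangian map can be continued in complex time only as far as all the infinitely short waves carried by the flow. For the incompressible Euler equations it follows that the radius is at most $2/\max(\mu_3-\mu_1)$, where $\mu_1$ and $\mu_3$ are the extreme initial rates of strain. For the cosmological Euler–Poisson equations it follows that the first shell crossing is a singularity of the Lagrangian map. Conversely, for all three-dimensional data close to a one-dimensional flow, we prove that the full nonlinear series converges up to and including the first shell crossing of the flow or of its sign-reversed counterpart, whichever comes first. For nearly one-dimensional data in the above class, this determines the radius exactly.

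## 1. Introduction

Kelvin (1887) followed a plane wave carried by a uniform shear of rate $\mu$. The wave vector changes from $(n_1,n_2)$ to $(n_1,n_2-\mu tn_1)$, and the stream function is inversely proportional to $n_1^2+(n_2-\mu tn_1)^2$. This denominator is positive at real times, but it has complex zeros at a distance $1/\mu$ from the real axis. Their position depends neither on the wavelength nor on the amplitude. A flow of limited smoothness contains arbitrarily short waves, so one may suspect that such zeros restrict its analyticity in time, however weak the waves are. We shall prove that they do.

The time-analyticity of Lagrangian trajectories goes back to Gamblin (1994) and Serfati (1995). Other proofs and extensions are due to Shnirelman (2012), Frisch & Zheligovsky (2014), Constantin, Vicol & Wu (2015), Besse & Frisch (2017) and Hernandez (2019). Our starting point is Zheligovsky & Frisch (2014), henceforth ZF. They derived recurrence relations for the time-Taylor coefficients from Cauchy's invariants, for incompressible and for cosmological flow, and obtained lower bounds on the radius of convergence $R$. They asked for upper bounds, and left open even whether $R$ is finite in general. Complex-time singularities have been located for particular steady flows (Pauls & Matsumoto 2005; ZF) and studied numerically (Podvigina, Zheligovsky & Frisch 2016).

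In cosmology the series is called Lagrangian perturbation theory. The main question is how $R$ compares with the time of first shell crossing, at which the density becomes infinite. Spherical voids show that $R$ can be the smaller of the two (Sahni & Shandarin 1996). Nadkarni-Ghosh & Chernoff (2011) traced this to the collapse of the "mirror" perturbation of opposite sign. Rampf & Frisch (2017) considered nearly one-dimensional flow. Working to first order in the departure from one dimension, they found an entire function of time for each transverse harmonic. High-order computations suggest convergence at shell crossing, and even somewhat beyond it (Saga, Taruya & Colombi 2018; Rampf & Hahn 2021; see the reviews by Rampf 2021 and Hahn 2026). To our knowledge, convergence up to shell crossing has not been proved for any open set of three-dimensional data.

Our negative results concern initial velocities that we call *typical*. They include explicit lacunary series, almost all realisations of Gaussian fields with a steep power-law spectrum, and dense $G_\delta$ subsets of $H^s$ ($s>5/2$) and of $C^\infty$. We prove the following.

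* For typical incompressible flow, $R$ is bounded above by the inverse of the initial rate of strain, with an explicit constant (Theorem 2). The bound is attained within a factor of two.
* For typical cosmological flow, the Lagrangian map has no analytic continuation through the first shell crossing (Theorem 3).
* For *every* cosmological flow close to a one-dimensional one, the series converges up to and including the first shell crossing of the flow or of its mirror image (Theorem 4). For the typical flows among them, $R$ is exactly this time.

We use the short-wave equations of Lifschitz & Hameiri (1991) and Friedlander & Vishik (1991), the linearisation principle of Bony (1981), and wave packets of the kind introduced by Córdoba & Fefferman (1978). For real times, the short-wave structure of the Lagrangian map was analysed by Shnirelman (2005).

Section 2 treats incompressible flow. Sections 2.1–2.4 develop a method common to both problems, and Sections 2.5–2.6 give the bounds and two examples. Section 3 treats cosmological flow. Section 4 lists what remains open. Two linear estimates are proved in the appendices.

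## 2. Incompressible flow

### 2.1. Cauchy's equations at complex times

All fields are $2\pi$-periodic, and $\|\cdot\|_r$ is the norm of the Sobolev space $H^r$. Scalar products of complex vectors are bilinear, without conjugation. The Lagrangian map is $x(a,t)=a+\xi(a,t)$, where $\xi$ has zero mean. Its Jacobian matrix $F$ has columns $F_j=\partial_jx$, determinant $J$ and cofactor matrix $\operatorname{cof}F$.

The initial velocity $v$ is real, has zero mean, and belongs to $H^s$ with $s>5/2$. Its Fourier coefficient $\hat v_m$ lies in the range of $P(m/|m|)$, where $P(n)=I-n\otimes n$. Cauchy's equations are

$$F^T\dot F-\dot F^TF=\nabla v-(\nabla v)^T,\qquad J=1.\tag{2.1}$$

We need the following result of ZF. The equations have a unique formal solution

$$\xi=\sum_{j\ge1}\xi^{(j)}t^j,\qquad \xi^{(1)}=v,\tag{2.2}$$

in which $\xi^{(j)}$ is a homogeneous polynomial of degree $j$ in $v$. In any Banach algebra on which the operators $\nabla^{-2}\partial_i\partial_j$ are bounded, one has $\|\nabla\xi^{(j)}\|\le(C\|\nabla v\|)^j$. This applies to $H^{s-1}$, and the estimate is the same for complex $v$. Thus, for small $|t|\,\|v\|_s$, the sum is holomorphic in $(t,v)$ with values in $H^s$. We let $R$ be the radius of convergence in $L^2$.

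Differentiating (2.1) gives

$$F^T\mathcal TF=(\mathcal TF)^TF,\qquad \operatorname{cof}F:\mathcal TF=W,\tag{2.3}$$

where $\mathcal T=t^2\partial_t^2$ and $W=-2t^2F:\operatorname{cof}\dot F$. The factor $t^2$ is inserted so that the cosmological equations will have the same form. The mean of $W$ vanishes, because the mean Jacobian of a map with periodic displacement is one. Equivalently,

$$\mathcal D_F(\mathcal T\xi)=(0,W),\qquad \mathcal D_FG\equiv\Big(\sum_k\nabla G_k\times\nabla x_k,\ \operatorname{cof}F:\nabla G\Big).\tag{2.4}$$

The analogue of Kelvin's denominator is the quadratic form

$$Q(a,n,t)=(\operatorname{cof}F\,n)\cdot(\operatorname{cof}F\,n).\tag{2.5}$$

We call a complex map *elliptic* if $Q\ne0$ for all $a$ and all real $n\ne0$. Let $\mathcal E$ be the component of the identity in the open set of elliptic $H^s$ maps. Appendix A shows that $\mathcal D_F$ is invertible throughout $\mathcal E$. For $t\ne0$, (2.4) is therefore a holomorphic ordinary differential equation in $\mathcal E$, in the spirit of Ebin & Marsden (1970). Using the series near $t=0$, and continuous dependence along rays elsewhere, we obtain a stability property.

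**(S)** *If a solution is holomorphic and elliptic near a compact convex set of times containing $0$, then so are the solutions for all nearby data in $H^s$.*

### 2.2. Short waves carried by a particle

Fix $a$ and a real unit vector $n$. A very short wave in the direction $n$ perturbs $F$ by a matrix of rank one, $Y(t)\otimes n$. Linearising (2.3) in this direction gives $\mathcal LY=0$, where

$$\mathcal LY=(I-n\otimes n)\big(F^T\mathcal TY-(\mathcal TF)^TY\big)+n\,\big(\operatorname{cof}F:\mathcal TF-W\big)'.\tag{2.6}$$

The prime denotes the first variation. Until Section 2.5 we use only two properties of this ordinary differential operator.

*i.* It has the form $Mt^2\ddot Y+M_1t\dot Y+M_0Y$, with matrices polynomial in $t,n,F,\dot F,\ddot F$, and $\det M=Q$. Indeed, in a positive orthonormal frame $(n,e,e')$, the rows of $M$ are $\operatorname{cof}F\,n=Fe\times Fe'$, $Fe$ and $Fe'$.

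*ii.* For constant $y$ we have $\mathcal L(yt^j)=t^jI_jy+O(t^{j+1})$, where $I_1P(n)=0$ and $|I_j^{-1}|\le Cj^{-2}$ for $j\ge2$. Here $I_j=j(j-1)I$.

By *ii*, there is a unique formal matrix solution

$$A(a,n,t)=tP(n)+O(t^2),\qquad \mathcal LA=0,$$

which we call the *amplitude*. Its coefficients are continuous in $a$, $n$ and the datum.

Let $\Omega$ be a bounded simply connected domain containing $0$. Let $\phi$ map the unit disc conformally onto $\Omega$, with $\phi(0)=0$, and put $\Omega_\rho=\phi(\{|w|<\rho\})$.

**Lemma 1.** *The series for $A$ converges in a disc independent of $(a,n)$. Suppose that $F$ is holomorphic in $\Omega_\rho$, with values in the continuous functions of $a$, and let $\rho'<\rho''<\rho$. Then every $Y$ holomorphic near $\overline\Omega_{\rho''}$ with $Y(0)=0$ satisfies*

$$\sup_{\Omega_{\rho'}}|Y|\le C\Big(|\dot Y(0)|+\sup_{\Omega_{\rho''}}|\mathcal LY|\Big).\tag{2.7}$$

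*The same $C$ serves for all $(a,n)$, and for all solutions locally uniformly close to the given one.*

*Proof.* Let $E$ be the bracket in (2.7). By *ii* and Cauchy's inequalities, the Taylor coefficients of $Y$ satisfy

$$|Y_j|\le C^jE+C\sum_{l<j}C^{j-l}|Y_l|.$$

Hence $|Y_j|\le C_1^jE$. This proves the first assertion, and it bounds $Y$ and $\dot Y$ near $0$.

For given $(a,n)$, the function $Q$ equals one at $t=0$, so it has finitely many zeros in $\overline\Omega_{\rho''}$. Choose a curve $\partial\Omega_{\tilde\rho}$, with $\rho'<\tilde\rho<\rho''$, and a path joining it to a point near $0$. Both can be taken to avoid $0$ and the zeros of $Q$. Along them the equation is regular, and Gronwall's inequality gives $|Y|\le CE$. The maximum principle extends this bound to the interior. The same paths work for nearby $(a,n,F)$, and the set of all $(a,n)$ is compact. ∎

The lemma allows $Q$ to vanish inside the domain. It bounds those solutions that are already known to be holomorphic there.

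### 2.3. Wave packets and the choice of norm

Fix a smooth function $0\le\chi\le1$ on $\mathbb R^3$, equal to one in the ball of radius $1/4$ and supported in the ball of radius $1/2$. Let $N$ be a large power of two. For $p\in\mathbb Z^3$ with $N\le|p|<2N$, let $\Pi_p$ multiply the Fourier coefficient of index $m$ by $\chi((m-p)/\sqrt N)$. Whenever $p$ and $n$ occur together, $n=p/|p|$. For a family of functions $h_p(a)$, put

$$[h]_N^2=N^{-3/2}\sum_{N\le|p|<2N}\|h_p\|_0^2.$$

Counting lattice points gives

$$c\sum_{N\le|m|<2N}|\hat f_m|^2\le[\Pi f]_N^2\le C\sum_{N/2\le|m|\le4N}|\hat f_m|^2,\tag{2.8}$$

$$[\Pi\partial_jf-ip_j\Pi f]_N\le CN^{1/2-r}\|f\|_r.\tag{2.9}$$

To leading order, $\Pi_p$ acts on products like a derivative.

**Lemma 2.** *Let $q>3/2$ and $\theta=\frac14\min(q-\frac32,1)$. Then*

$$[\Pi(fg)-f\,\Pi g-g\,\Pi f]_N\le CN^{-q-\theta}\|f\|_q\|g\|_q.$$

*Proof.* Take $\|f\|_q=\|g\|_q=1$. Split $f=f_<+f_>$ at wavenumber $N^{1/4}$, and split $g$ likewise. Then $|f_>|+|g_>|\le CN^{-\theta}$, and

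$$fg=f_<g+g_<f-f_<g_<+f_>g_>.$$

The third term is annihilated by $\Pi_p$. The fourth has $H^q$ norm $O(N^{-\theta})$, by the usual product inequality. Also $[f_>\Pi g]_N\le CN^{-q-\theta}$.

Multiplication by $f_<$ shifts wave vectors by at most $N^{1/4}$, which changes the multiplier of $\Pi_p$ by $O(N^{-1/4})$. The Fourier coefficients of $f$ are summable, so

$$\|\Pi_p(f_<g)-f_<\Pi_pg\|_0^2\le CN^{-1/2}\sum_{|m-p|\le\sqrt N}|\hat g_m|^2.$$

Sum over $p$, and repeat with $f$ and $g$ interchanged. ∎

Suppose that $\xi$ is holomorphic in $\Omega_\rho$ with values in $H^r$, where $r>5/2$. Take $q=r-1$. Repeated use of Lemma 2 shows that applying $\Pi_p$ to the polynomial equations (2.3) linearises them in the direction $\Pi_pF$, with error $O(N^{-q-\theta})$. By (2.9), we may replace $\Pi_pF$ by $i|p|\,\Pi_p\xi\otimes n$. Dividing by $i|p|$, we find, locally uniformly in $\Omega_\rho$,

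$$[\mathcal L\Pi\xi]_N\le CN^{-r-\theta}.\tag{2.10}$$

Now apply (2.7) to $Y=\Pi_p\xi(a,\cdot)$ for each $a$ and $p$. The supremum of the holomorphic function $\mathcal LY$ is bounded by its root mean square over a slightly larger curve. Integration in $a$ and summation in $p$ give, again locally uniformly,

$$[\Pi\xi(t)]_N\le C[\Pi v]_N+CN^{-r-\theta}.\tag{2.11}$$

**Proposition 1.** *Let $v\in H^s$, $s>5/2$. If $\xi$ continues holomorphically to $\Omega$ with values in $H^{r_0}$, for some real $r_0<s$, then it does so with values in $H^s$.*

*Proof.* Let $\rho_r$ be the radius of convergence in $H^r$ of $\xi(\phi(w))$. Then $\rho_{r_0}\ge1$ and $\rho_s>0$. Suppose $\rho_s<1$, and choose $r$ with $\max(r_0,5/2)<r<s$.

By (2.8) and (2.11), $\min(1,\rho_r)$ is unchanged when $r$ is replaced by $\min(s,r+\theta/2)$. Finitely many such steps give $\rho_r=\rho_s$. But interpolation of norms gives $\rho_r\ge\rho_{r_0}^{\vartheta}\rho_s^{1-\vartheta}>\rho_s$ for some $0<\vartheta<1$, a contradiction. ∎

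In particular, $R$ is the same in all these norms, and also in the uniform norm. From now on we simply say that $\xi$ *continues* to $\Omega$.

### 2.4. Rough data and typical data

We call $v$ **rough of order** $\sigma>5/2$ if $[\Pi v]_N\le CN^{-\sigma}$ and there is $c>0$ such that

$$\limsup_{N\to\infty}N^{2\sigma}[B\,\Pi v]_N^2\ge c\iint|B(a,n)P(n)|^2\,da\,dn\tag{2.12}$$

for every continuous matrix function $B(a,n)$. This says that the smoothness of $v$ is equally limited at all places, in all directions and for all polarisations. We give two examples.

*Lacunary series.* Let

$$v=\sum_j|p_j|^{-\sigma}b_j\cos(p_j\cdot a),\qquad 8^j\le|p_j|<2\cdot8^j.$$

Here $b_j$ is a real unit vector in the range of $P(p_j/|p_j|)$, and every admissible pair $(n,b)$ is a limit point of $(p_j/|p_j|,b_j)$. For $N=8^j$, at least $cN^{3/2}$ of the packets equal $\frac12|p_j|^{-\sigma}b_je^{ip_j\cdot a}$. The left side of (2.12) is therefore at least $c\sup_{n,b}\int|B(a,n)b|^2da$, which suffices.

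*Gaussian fields.* Let the $\hat v_m$ be centred circular Gaussian vectors, independent apart from the reality condition. Let their covariances be $c_m|m|^{-2\sigma-3}P(m/|m|)$, with $c_m$ between two positive constants. The sums in (2.8) have relative variance $O(N^{-3})$, so the upper bound holds almost surely.

For fixed $B$, the mean of $N^{2\sigma}[B\,\Pi v]_N^2$ is at least $c\iint|BP|^2-o(1)$. By the Paley–Zygmund inequality, a non-negative quadratic form in Gaussian variables is at least half its mean with probability at least $1/12$. These events are independent for $N=16^j$, so almost surely infinitely many occur. A countable dense set of functions $B$, together with the upper bound, now gives (2.12) almost surely for all $B$.

Adding a field in $H^\sigma$ preserves roughness of order $\sigma$. Rough data are consequently dense in every $H^s$.

We call a datum **typical** if, whenever $\xi$ continues to a domain $\Omega$ as above, all the amplitudes $A(a,n,\cdot)$ continue to $\Omega$ as well.

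**Theorem 1.** *Every rough datum is typical. The typical data also contain a dense $G_\delta$ subset of the admissible data in $H^s$, for every $s>5/2$, and in $C^\infty$.*

*Proof.* Let $v$ be rough of order $\sigma$, and let $\xi$ continue to $\Omega$. Choose $r<\sigma$ so close to $\sigma$ that $r>5/2$ and $r+\theta>\sigma$. Write

$$\xi(\phi(w))=\sum\xi_jw^j,\qquad A(\phi(w))=\sum A_jw^j.$$

By Proposition 1 and (2.11), for each $\rho<1$,

$$N^\sigma[\Pi\xi_j]_N\le C_\rho\,\rho^{-j}\quad\text{for all }j\text{ and all large }N.$$

Near $t=0$, apply (2.7) to $\Pi_p\xi-A\,\Pi_pv$. Its initial derivative is $(I-P(n))\Pi_pv$. This has packet norm $O(N^{-\sigma-1/2})$, because the directions within a packet differ by $O(N^{-1/2})$. Together with (2.10), this gives

$$N^\sigma[\Pi\xi_j-A_j\Pi v]_N\to0\quad\text{for each fixed }j.$$

Taking $B=A_j=A_jP$ in (2.12), we conclude that

$$\iint|A_j|^2\,da\,dn\le C'_\rho\,\rho^{-2j}.$$

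Hence $A$ continues to $\Omega$ for almost every $(a,n)$. By (2.7), these continuations are locally bounded, uniformly in $(a,n)$. The resulting bounds on $A_j$ extend by continuity to every $(a,n)$. Thus $v$ is typical.

Next, let $\Omega$ be a polygon with rational vertices, and let $k$ be an integer. Let $\mathcal B$ be the set of data for which $\xi$ continues to $\Omega$ with $\|\xi\|_s\le k$. By Vitali's theorem, $\mathcal B$ is closed, and convergence of data in $\mathcal B$ implies locally uniform convergence of the solutions.

An interior point of $\mathcal B$ is a limit of rough data in $\mathcal B$. Their amplitudes are locally bounded in $\Omega$, uniformly along the sequence, by Lemma 1. So the amplitudes of the limit continue to $\Omega$. Every domain under consideration is exhausted by such polygons. A datum that is not typical therefore lies on the boundary of one of countably many closed sets $\mathcal B$, and Baire's theorem applies.

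For $C^\infty$, use the same sets with $s=3$. If $v$ is interior to $\mathcal B\cap C^\infty$, then $\mathcal B$ contains the smooth elements of some $H^m$ ball about $v$. Being closed, it contains the whole ball, and the argument is unchanged. ∎

### 2.5. An upper bound on the radius of convergence

Let $\mu_1(a)\le\mu_2(a)\le\mu_3(a)$ be the eigenvalues of $\frac12(\nabla v+(\nabla v)^T)$.

**Theorem 2.** *Let $v\ne0$ be a typical datum for the Euler equations. Then the Lagrangian map is elliptic throughout any domain $\Omega$ to which it continues, and*

$$R\le\frac{2}{\max_a(\mu_3-\mu_1)}<\infty.\tag{2.13}$$

*The same bound holds for the conformal radius $|\phi'(0)|$ of $\Omega$.*

*Proof.* Put

$$k=F^{-T}n,\qquad K=\dot FF^{-1}.$$

Then $k\ne0$, $\dot k=-K^Tk$, $\operatorname{tr}K=0$ and $Q=k\cdot k$. For $b\perp n$, let $Y=Ab$ and $u=\dot Y-KY$. Both are holomorphic in $\Omega$, and $u(0)=b$.

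The longitudinal part of (2.6) says that $(k\cdot Y)^{\cdot\cdot}=0$. The initial conditions give $k\cdot Y=0$, and differentiation gives $k\cdot u=0$. The transverse part, with the symmetry of $F^T\ddot F$, says that

$$\dot u+Ku=\ddot Y-\ddot FF^{-1}Y\quad\text{is parallel to }k.$$

Take two such solutions with $b_1\times b_2=n$. Since both are orthogonal to $k$, we have $u_1\times u_2=c(t)k$ with $c$ holomorphic. Moreover,

$$\frac d{dt}\det(k,u_1,u_2)=\big((K-K^T)k\big)\cdot(u_1\times u_2)=0.$$

This invariant is familiar from short-wave stability theory. It gives $c\,k\cdot k=1$, so $Q$ does not vanish.

Now fix $a$ and real orthonormal vectors $e,e'$. The polynomial $z\mapsto Q(a,e+ze',t)$ has degree two and no real root. At $t=0$ it is $1+z^2$. It therefore has exactly one root $z(t)$ in the upper half-plane. This root is holomorphic in $\Omega$, and $z(0)=i$.

Choose $e,e'$ to be the eigenvectors for $\mu_3,\mu_1$. At $t=0$ we have $\dot Q=-2(\mu_3+\mu_1z^2)$, so that $|\dot z(0)|=\mu_3-\mu_1$. Schwarz's lemma, applied to $(z-i)/(z+i)$, gives

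$$(\mu_3-\mu_1)\,|\phi'(0)|\le2.$$

Finally, a periodic field with zero mean and zero strain vanishes, so $\mu_3>\mu_1$ somewhere. ∎

The singularities cannot be merely a discrete set of poles or essential singular points in the complex plane. Otherwise $z$ would be constant, by the removable singularity theorem and Liouville's theorem.

### 2.6. Two examples

Suppose that typical data converge in $H^s$ to some datum $v$, and that their radii exceed $R'$. The corresponding roots $z$ form a normal family. The root for $v$ itself must then stay in the upper half-plane for $|t|<R'$.

*Shear flow.* For $v=(g(a_2),0,0)$, the Lagrangian map is linear in time, so $R=\infty$. However,

$$Q=n_1^2+(n_2-tg'n_1)^2+n_3^2,$$

and the root in the plane $n_3=0$ is $z=i+tg'$. The map is elliptic for $|t|<1/\max|g'|$. Combining the preceding observation with (S), we find that *as typical data tend to the shear flow, their radii tend to $1/\max|g'|$*. This is one half of the bound (2.13).

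*The AB flow.* ZF computed $R=\pi/2$ for

$$v=(-\sin a_1\sin a_2,\ -\cos a_1\cos a_2,\ \sqrt2\sin a_1\cos a_2).$$

Their lower bound was about seven times smaller. At the stagnation point $(0,\pi/2,0)$ we have $F=\operatorname{diag}(e^{-t},e^t,1)$ and $z=ie^{2t}$. Nearby typical data thus have $R\le\pi/4+o(1)$. A factor of two in that gap cannot be removed by any lower bound that is continuous in the datum.

## 3. Self-gravitating flow in an Einstein–de Sitter universe

### 3.1. The Lagrangian equations

We now use the linear growth time $\tau$. The initial velocity is $v=-\nabla\varphi$, where $\varphi$ is the initial gravitational potential, so that $P(n)=n\otimes n$. The Euler–Poisson equations take the form (ZF)

$$F^T\dot F=\dot F^TF,\qquad \operatorname{cof}F:\mathcal TF=\tfrac32(J-1),\qquad \mathcal T=\tau^2\partial_\tau^2+\tfrac32\tau\partial_\tau.\tag{3.1}$$

The result of ZF quoted in Section 2.1 holds for this system too. Equations (2.3) hold with $W=\frac32(J-1)$. Properties *i* and *ii* hold with $I_j=j(j+\frac12)I-\frac32n\otimes n$. Hence (S), Proposition 1 and Theorem 1 apply as they stand.

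Let $(-\tau_-,\tau_+)$ be the largest real interval about $0$ along which the solution continues analytically with $J>0$. Real maps with $J>0$ are elliptic, so $\tau_+$ is the lifespan of the regular single-stream flow. *Shell crossing* means the vanishing of $J$, that is, of the inverse density. The equations are invariant under $(\tau,v)\to(-\tau,-v)$, so $\tau_-$ is the lifespan of the mirror flow with potential $-\varphi$.

### 3.2. Shell crossing is a singularity of the Lagrangian map

In one dimension the Lagrangian map is linear in $\tau$, and it continues analytically through shell crossing. This behaviour is exceptional.

**Theorem 3.** *For typical data, if $\tau_+$ is finite, the displacement has no analytic continuation to a neighbourhood of $[0,\tau_+]$, even with values in a Sobolev space of negative order. The same is true of $[-\tau_-,0]$. In particular,*

$$R\le\min(\tau_+,\tau_-).\tag{3.2}$$

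*Proof.* By symmetry it suffices to treat $\tau_+$. Suppose the continuation exists. By Proposition 1 it takes values in $H^s$, so $J(a,\tau_+)=0$ for some $a$. Fix this particle.

We first show that it collapses along one axis, at a non-zero rate. At $\tau_+$, equation (3.1) reads $\operatorname{cof}F:\mathcal TF=-3/2$. Hence $F$ has rank two. Let the real unit vectors $e$ and $\nu$ span the kernels of $F$ and $F^T$, so that $\operatorname{cof}F$ is a non-zero multiple of $\nu\otimes e$.

We have $F^T\dot Fe=\dot F^TFe=0$, so $\dot Fe$ is parallel to $\nu$. If $\dot J=\operatorname{cof}F:\dot F$ vanished, then $\dot Fe$ would vanish. In that case

$$\tau_+^2\ddot J=\operatorname{cof}F:\mathcal TF=-\tfrac32,$$

which is incompatible with $J=\dot J=0$ at $\tau_+$ and $J>0$ earlier. Thus $J$ has a simple zero.

Choose a real unit vector $n\perp e$. Then $k=\operatorname{cof}F\,n/J$ is holomorphic at $\tau_+$. It is real on the real axis, and it is non-zero because $F^Tk=n$. Since the datum is typical, $Y=An$ is holomorphic at $\tau_+$ too.

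On $(0,\tau_+)$ the matrix $K=\dot FF^{-1}$ is symmetric, and $\dot k=-Kk$. The transverse part of (2.6) is

$$(\tau\partial_\tau+\tfrac32)(I-n\otimes n)(F^T\dot Y-\dot F^TY)=0.$$

Regularity at $\tau=0$ implies that $\dot Y-KY=\psi k$ for a scalar $\psi$, with $\psi(0)=1$. Put $\delta=k\cdot Y$ and $H=(\mathcal TF)F^{-1}$. Differentiation gives

$$\dot\delta=|k|^2\psi,\qquad \mathcal TY-HY=(\tau^2\dot\psi+\tfrac32\tau\psi)\,k.$$

The scalar equation in (3.1) is $\operatorname{tr}H=\frac32(1-1/J)$. Its linearisation is $k\cdot(\mathcal TY-HY)=3\delta/(2J)$. Therefore

$$\dot\delta=|k|^2\psi,\qquad \frac d{d\tau}\big(\tau^{3/2}\psi\big)=\frac{3\,\delta}{2\,\tau^{1/2}J\,|k|^2}.\tag{3.3}$$

Since $\delta(0)=0$ and $\psi(0)=1$, both $\delta$ and $\tau^{3/2}\psi$ are positive and increasing. In particular $\delta(\tau_+)>0$. The right side of the second equation thus has a pole at $\tau_+$. Its left side is holomorphic there, because $\psi=\dot\delta/(k\cdot k)$. This is a contradiction. ∎

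The waves responsible for this singularity vary in directions transverse to the axis of collapse. An exactly one-dimensional flow contains none of them.

### 3.3. Convergence up to shell crossing

Let $\varphi_0(a_1)$ be any smooth non-constant periodic function, and put $h=\varphi_0''$. By rescaling time we may assume that $\max|h|=1$.

**Theorem 4.** *There is an integer $s_0$ with the following property. Let $s\ge s_0$ be an integer, and let $\epsilon=\|v+\nabla\varphi_0\|_s$ be sufficiently small, depending on $s$ and $\varphi_0$. Then*

$$T\equiv\min(\tau_+,\tau_-)=1+O(\epsilon).$$

*The Taylor series of $\xi$ and $\dot\xi$ converge absolutely in $H^{s-1}$ on the closed disc $|\tau|\le T$, and $J$ vanishes somewhere at time $T$ or $-T$. If $v$ is also typical, then $R=T$.*

The last assertion follows from the others and Theorem 3. Property (S) alone gives only $R\ge1-o(1)$. The difficulty is to reach $T$ itself, where the equations degenerate.

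Write $x=x^0+Z$. Here $x^0=a-\tau\nabla\varphi_0$ is the exact one-dimensional solution, whose Jacobian matrix is $\operatorname{diag}(\lambda,1,1)$ with $\lambda=1-\tau h$. For $|\tau|\le2$ and $\|Z\|_s\le\eta$, where $\eta$ is a small constant, subtraction of the equations gives

$$\|\mathcal D_F(\mathcal TZ)\|_{s-1}\le C\|Z\|_s.\tag{3.4}$$

We use the geometry of the complex surfaces $a_1=\text{const}$. Indices $j,l$ now take the values $2,3$ and are summed when repeated. Define $\alpha,\nu,\ell,b^j$ by

$$F_2\times F_3=\alpha\nu,\qquad \nu\cdot\nu=1,\qquad F_1=\ell\nu+b^jF_j,$$

with $\alpha$ near one. Then $J=\alpha\ell$. Let $F^j$ be the dual tangent vectors, defined by $F^j\cdot F_l=\delta^j_l$ and $F^j\cdot\nu=0$. For real $\zeta=(\zeta_2,\zeta_3)$, put

$$\kappa=\zeta_jF^j,\qquad \langle\kappa\rangle=(\kappa\cdot\kappa)^{1/2},\qquad \gamma_\pm=\ell\langle\kappa\rangle\mp ib^j\zeta_j.\tag{3.5}$$

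The square root is the one near $|\zeta|$, so $\gamma_\pm=(\lambda+O(\eta))|\zeta|$. For $n=(n_1,\zeta)$,

$$\operatorname{cof}F\,n=\alpha\big((n_1-b^j\zeta_j)\nu+\ell\kappa\big),\qquad Q=\alpha^2(\gamma_++in_1)(\gamma_--in_1).$$

The map is therefore elliptic if, for some $0<d\le1$,

$$\operatorname{Re}\gamma_\pm\ge d\,|\zeta|\quad\text{for all }a,\zeta.\tag{3.6}$$

*i. An estimate that survives the loss of ellipticity*

**Lemma 3.** *If $|\tau|\le2$, $\|Z\|_s\le\eta$ and (3.6) holds, then every $G\in H^s$ of zero mean satisfies*

$$\|G\|_{s-1}+d\,\|G\|_s\le C\|\mathcal D_FG\|_{s-1},\tag{3.7}$$

*where $\eta$ and $C$ are independent of $d$.*

This is proved in Appendix B.

*ii. Real times control the whole disc*

**Lemma 4.** *Let the solution be holomorphic in $|\tau|<\rho$, and suppose that there*

$$\|Z\|_s+\|\dot Z\|_{s-1}+\|\ddot Z\|_{s-1}\le\eta,\qquad J>0\ \text{ for real }\tau.\tag{3.8}$$

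*Then $\rho\le1+C\eta$, and (3.6) holds with $d=(\rho-|\tau|)/8$. If $J$ has a positive lower bound on the real diameter, then (3.6) holds with some $d$ independent of $\tau$.*

*Proof.* The bound on $\rho$ follows from $J=1-\tau h+O(\eta)$. Fix $a$ and $|\zeta|=1$. Put $L=\ell\langle\kappa\rangle$ and $\beta=b^j\zeta_j$. The functions $L-(1-\tau h)$ and $\beta$ are $O(\eta)$, together with their first two time derivatives. On the real diameter both are real, and $L$ is comparable to $J$.

If $|h|\le1/2$, then $\operatorname{Re}\gamma_\pm\ge1/4$ and there is nothing to prove. Suppose $h>1/2$; the case $h<-1/2$ is symmetric. Write $\tau=\tau_1+i\tau_2$. Since $\dot L\le-1/4$ on the real diameter,

$$L(\tau_1)\ge L(\rho-0)+\tfrac14(\rho-\tau_1),\qquad L(\rho-0)\ge0.$$

Taylor's formula gives

$$\operatorname{Re}\gamma_\pm(\tau)\ge L(\tau_1)-|\tau_2|\,|\dot\beta(\tau_1)|-C\eta\tau_2^2.$$

The term linear in $\tau_2$ is controlled by the absence of vorticity. The first equation of (3.1) says that $F_j\cdot\dot F_1=\dot F_j\cdot F_1$ and $F_j\cdot\dot F_l=\dot F_j\cdot F_l$. Substituting $F_1=\ell\nu+b^lF_l$, we get

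$$(F_j\cdot F_l)\,\dot b^l=2\ell\,\nu\cdot\dot F_j.$$

Hence $|\dot\beta|\le C\eta L$ on the real diameter. Finally, $\rho-\tau_1\ge\rho-|\tau|+\tau_2^2/4$. For small $\eta$, these inequalities give

$$\operatorname{Re}\gamma_\pm\ge\tfrac12L(\rho-0)+\tfrac18(\rho-|\tau|)+\big(\tfrac1{32}-C\eta\big)\tau_2^2,$$

which proves both assertions. ∎

*iii. Proof of Theorem 4*

By holomorphic dependence on the datum, $Z,\dot Z,\ddot Z$ are $O(\epsilon)$ in $H^s$ on a fixed small disc $|\tau|\le\tau_0$. Let $\rho>\tau_0$ be the largest radius for which the solution is holomorphic and (3.8) holds. By (3.4) and Lemmas 3 and 4,

$$\|\mathcal TZ\|_{s-1}+(\rho-|\tau|)\,\|\mathcal TZ\|_s\le C\|Z\|_s.\tag{3.9}$$

On a ray $\tau=re^{i\vartheta}$ we have $\mathcal T=r^{1/2}\partial_rr^{3/2}\partial_r$. Integrating twice along the ray gives

$$\|Z(r)\|_s\le C\epsilon+C\int_{\tau_0}^r\frac{r-r'}{\rho-r'}\,\|Z(r')\|_s\,dr'.$$

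The fraction is at most one, so Gronwall's inequality yields $\|Z\|_s\le C\epsilon$. Returning to (3.9), we obtain

$$\|Z\|_s+\|\dot Z\|_{s-1}+\|\ddot Z\|_{s-1}\le C\epsilon\qquad(|\tau|<\rho).\tag{3.10}$$

Take $\epsilon$ so small that $C\epsilon<\eta/2$.

By (3.10), $J$ extends continuously to the closed disc. Suppose that it is everywhere positive at both times $\pm\rho$. Then Lemma 4 gives a uniform $d$, and Lemma 3 bounds $\mathcal TZ$ in $H^s$. So $Z$ and $\dot Z$ extend continuously to the closed disc in $H^s$, and the map stays in $\mathcal E$. The differential equation (2.4) continues the solution to a larger disc, on which (3.8) still holds. This contradicts the choice of $\rho$.

Thus $J$ vanishes at time $\rho$ or $-\rho$, and $\rho=T$. Since $J=1-\tau h+O(\epsilon)$, we have $T=1+O(\epsilon)$. Parseval's identity and the bound on $\ddot Z$ give

$$\sum_jj^4\,\|\xi^{(j)}\|_{s-1}^2\,T^{2j}<\infty.$$

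Absolute convergence of both series on the closed disc follows by the Cauchy–Schwarz inequality. ∎

Three cases deserve mention.

* If $\max h>\max(-h)$, then $J>0$ at time $-T$, so $T=\tau_+$. For this open set of data, the series converges up to and including the physical shell crossing. Typically it converges no further.
* If $\max h<\max(-h)$, then $T=\tau_-$, while (S) gives $\tau_+\ge1/\max h-o(1)$. Typically the series diverges strictly *before* shell crossing, although the unperturbed series has a single term.
* Let $\varphi=-\cos a_1-\epsilon_2\cos a_2-\epsilon_3\cos a_3$, the three-wave model of Moutarde *et al.* (1991) and Saga *et al.* (2018). A translation changes $\varphi$ into $-\varphi$, so $\tau_+=\tau_-$. For small $\epsilon_2$ and $\epsilon_3$, the full series therefore converges at shell crossing.

## 4. Concluding remarks

In both problems, linearised waves of vanishing wavelength limit the convergence of the nonlinear series. The limitation holds in every Sobolev norm. It also applies to any resummation that works by analytic continuation of the Lagrangian map. Shear flows and one-dimensional collapse escape it because they contain no waves in the relevant directions.

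Our upper bounds make no assertion about a given real-analytic datum, such as the trigonometric polynomials used in most computations. For these, only the convergence part of Theorem 4 is known to apply, and we do not know whether their series can converge beyond shell crossing in the absence of one-dimensional symmetry. We also do not know whether (3.2) is an equality far from one-dimensional flow, where ellipticity might first be lost at a non-real time. Finally, we have required $s>5/2$, and have not treated the full Hölder class of ZF.

## Appendix A. Invertibility of $\mathcal D_F$ for elliptic maps

For $1\le r\le s$, the operator $\mathcal D_F$ maps zero-mean $H^r$ fields to zero-mean $H^{r-1}$ pairs whose first member is solenoidal. We show that it is an isomorphism for $x\in\mathcal E$. This is analogous to the invariance of eigenvalues under complex scaling (Aguilar & Combes 1971).

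The symbol is injective, since $\det M=Q\ne0$. The coefficients lie in $H^{s-1}$, so they are limits of smooth functions both uniformly and as multipliers of $H^{r-1}$. The usual elliptic estimate

$$\|G\|_r\le C\big(\|\mathcal D_FG\|_{r-1}+\|G\|_0\big)$$

therefore holds. The operator is semi-Fredholm, and its index is constant on $\mathcal E$. The index is zero, by the Helmholtz decomposition at $F=I$. As $r$ increases, the dimension of the kernel can only decrease and that of the cokernel can only increase. So the kernel is independent of $r$.

Let $\mathcal K$ be this kernel with the constant fields included. It remains to show that it contains nothing else.

We have $J\ne0$, since a complex $3\times3$ matrix of rank at most one annihilates a non-zero real vector. Put $D_j=\sum_l(F^{-1})_{lj}\partial_l$ for $j=1,2,3$. These Eulerian derivatives commute on $H^s$. A field $G$ lies in $\mathcal K$ exactly when the matrix $D_jG_k$ is symmetric and traceless. Hence the $D_j$ act on the finite-dimensional space $\mathcal K$ as commuting matrices $B_j$, with $\sum B_j^2=0$.

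Arrange a basis of $\mathcal K$ in an array $\mathbf G$, so that $D_j\mathbf G=B_j\mathbf G$. Then $\exp(-\sum x_jB_j)\mathbf G$ is constant on $\mathbb R^3$. Periodicity gives $\exp(2\pi B_j)=I$. The $B_j$ are therefore simultaneously diagonalisable, with eigenvalues in $i\mathbb Z$. Since $\sum B_j^2=0$, they all vanish, and $\mathbf G$ is constant. ∎

## Appendix B. Proof of Lemma 3

Put $y=(a_2,a_3)$ and $f=\mathcal D_FG$. For a symbol $c(y,\zeta)$, let

$$\operatorname{Op}(c)u=\sum_{\zeta\in\mathbb Z^2}c(y,\zeta)\,\hat u_\zeta\,e^{i\zeta\cdot y}.$$

Homogeneous symbols are cut off smoothly within $|\zeta|<1$ and given the value zero at $\zeta=0$. Let $\Lambda$ be the multiplier $\max(1,|\zeta|)$. We use three standard facts, in their periodic form (Hörmander 1985, §18.1).

1. A symbol of order $m$ defines a bounded operator from $H^r$ to $H^{r-m}$.
2. The difference $\operatorname{Op}(c_1)\operatorname{Op}(c_2)-\operatorname{Op}(c_1c_2)$ has order one less than the sum of the orders. It vanishes if $c_2$ is independent of $y$.
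3. (Sharp Gårding inequality.) If $c$ is scalar, of order one, and $\operatorname{Re}c\ge0$, then $\operatorname{Re}(\operatorname{Op}(c)u,u)\ge-C\|u\|_0^2$.

The constants are controlled by finitely many derivatives of the symbols, and this determines $s_0$. Every symbol below differs by $O(\eta)$ from one independent of $y$. The remainders in fact 2 are therefore $O(\eta)$.

*Reduction to scalar equations.* Up to sign, the curl components of $f$ are $F_i\cdot\partial_kG-F_k\cdot\partial_iG$, with $1\le i<k\le3$. With $\partial_\perp=\partial_1-b^j\partial_j$, the last component is

$$\alpha\,(\nu\cdot\partial_\perp G+\ell F^j\cdot\partial_jG).$$

Also, $F_j\cdot\partial_\perp G-\ell\,\nu\cdot\partial_jG$ is a combination of the curl components. Hence

$$\partial_1G=\operatorname{Op}(\mathsf M)G+Ef,\qquad \mathsf M=ib^j\zeta_jI+i\ell(\kappa\otimes\nu-\nu\otimes\kappa),\tag{B.1}$$

where the matrix $E$ is bounded in $H^{s-1}$. Introduce the row symbols

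$$r_\pm=\nu\pm i\kappa/\langle\kappa\rangle,\qquad r_0=(\zeta_3F_2-\zeta_2F_3)/|\zeta|.$$

They involve only $F_2$ and $F_3$. In particular, they remain smooth when $\ell$ vanishes, and their $a_1$-derivatives are $O(\eta)$. Direct multiplication gives $r_\pm\mathsf M=\mp\gamma_\pm r_\pm$.

Put $U_\pm=\operatorname{Op}(r_\pm)G$, $U_0=\operatorname{Op}(r_0)G$ and $\Theta=\|f\|_0+\eta\|G\|_0$. Facts 1 and 2 give

$$\|\partial_1U_\pm\pm\operatorname{Op}(\gamma_\pm)U_\pm\|_0\le C\Theta,\qquad \|\Lambda U_0\|_0\le C\Theta.\tag{B.2}$$

The second bound uses the component $F_2\cdot\partial_3G-F_3\cdot\partial_2G$ of $f$.

*Energy estimates.* Choose $C_0$ with $|\gamma_\pm/|\zeta|-\lambda|\le C_0\eta$, and put

$$d_1(a_1)=\max(d,\operatorname{Re}\lambda-C_0\eta).$$

By (3.6), we have $\operatorname{Re}\gamma_\pm\ge d_1|\zeta|$ and $|d_1-\operatorname{Re}\lambda|\le C_0\eta$. In particular, the mean of $d_1$ is $1+O(\eta)$. The symbol $\gamma_\pm-(d_1+i\operatorname{Im}\lambda)|\zeta|$ is $O(\eta)$ and has non-negative real part.

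Let a bar denote the mean over $y$, and define $\Gamma_\pm u=\operatorname{Op}(\gamma_\pm)u+d_1\bar u$. At each fixed $a_1$, fact 3 gives

$$\operatorname{Re}(\Gamma_\pm u,u)\ge d_1(\Lambda u,u)-C\eta(u,u).\tag{B.3}$$

Since $\|\bar U_\pm\|_0\le C\eta\|G\|_0$, we can rewrite (B.2) as

$$\partial_1U_\pm\pm\Gamma_\pm U_\pm=g_\pm,\qquad \|g_\pm\|_0\le C\Theta.$$

By (B.3),

$$\pm\partial_1\|U_\pm\|_{L^2_y}+(d_1-C\eta)\|U_\pm\|_{L^2_y}\le\|g_\pm\|_{L^2_y}.$$

The coefficient $d_1-C\eta$ is bounded and has mean at least $1/2$. Periodicity in $a_1$ therefore implies $\|U_\pm\|_0\le C\Theta$.

Next apply $\Lambda^{1/2}$ to the equation, pair it with $\Lambda^{1/2}U_\pm$, and integrate over the torus. The commutator with $\Gamma_\pm$ has order $1/2$, so

$$d\|\Lambda U_\pm\|_0^2\le\|g_\pm\|_0\|\Lambda U_\pm\|_0+C\|\Lambda^{1/2}U_\pm\|_0^2\le\big(\|g_\pm\|_0+C\|U_\pm\|_0\big)\|\Lambda U_\pm\|_0.$$

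Thus $d\|\Lambda U_\pm\|_0\le C\Theta$.

When $Z=0$, the three rows form a Fourier multiplier that is invertible for $\zeta\ne0$. In general they differ from it by an $O(\eta)$ operator of order zero, and they annihilate $\bar G$. Hence

$$\|G-\bar G\|_0+d\|\nabla_yG\|_0\le C\Theta.$$

Averaging (B.1) over $y$ and integrating by parts gives $\|\partial_1\bar G\|_0\le C\Theta$. This bounds $\bar G$, because $G$ has zero mean. Equation (B.1) also bounds $d\|\partial_1G\|_0$. Absorbing $\eta\|G\|_0$, we arrive at

$$\|G\|_0+d\|G\|_1\le C\|\mathcal D_FG\|_0.\tag{B.4}$$

*Higher derivatives.* Apply (B.4) to $\partial_y^\beta G$ for $|\beta|\le s-1$. These derivatives commute with the operator of the one-dimensional flow. The usual commutator inequality thus gives $\|[\partial_y^\beta,\mathcal D_F]G\|_0\le C\eta\|G\|_{s-1}$. It follows that

$$\|\Lambda^{s-1}G\|_0+d\|\Lambda^sG\|_0\le C\|f\|_{s-1}+C\eta\|G\|_{s-1}.\tag{B.5}$$

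For $m=s-1$ and $m=s$, equation (B.1) gives

$$\|G\|_m\le C\big(\|\Lambda G\|_{m-1}+\|f\|_{m-1}\big).$$

By Young's inequality on the Fourier side, $\|\Lambda G\|_{m-1}$ is bounded by an arbitrarily small multiple of $\|G\|_m$ plus a multiple of $\|\Lambda^mG\|_0$. Hence $\|G\|_m\le C(\|\Lambda^mG\|_0+\|f\|_{m-1})$. Inserting this into (B.5), and absorbing the last term there, proves (3.7). ∎
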